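# Coverings of k-graphs: a short proof by bisections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pask, Quigg and Raeburn classified the connected coverings of a k-graph by subgroups of its fundamental group. The substantial step is that a covering induces a covering of fundamental groupoids. We prove this step in a few lines from the universal property alone, by treating the set of all lifts of an arrow as a single invertible arrow. The full classification follows, for arbitrary small categories. We also derive the crossed-product description of the C\*-algebra of a covering without the gauge-invariant uniqueness theorem.

## 1. The theorem and its known proofs

### Definitions

We identify the objects of a small category $\Lambda$ with its identity arrows, call them *vertices*, and write $\Lambda^0$ for the set of them. The sets $\Lambda y$ and $y\Lambda$ consist of the arrows with source $s(\alpha)=y$ and with range $r(\alpha)=y$, respectively. A category is *connected* if its underlying undirected graph is. A *k-graph* is a small category with a functor $d\colon\Lambda\to\mathbb N^k$ such that each arrow of degree $m+n$ factors uniquely as $\alpha\beta$ with $d(\alpha)=m$ and $d(\beta)=n$.

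A *covering* is a surjective functor $p\colon\Omega\to\Lambda$ that restricts to bijections $\Omega w\to\Lambda p(w)$ and $w\Omega\to p(w)\Lambda$ for every $w\in\Omega^0$. It is *connected* if $\Omega$ is. A *morphism* $(\Omega,p)\to(\Sigma,q)$ of coverings of $\Lambda$ is a functor $\phi$ with $q\phi=p$. A connected covering is *universal* if it has a morphism to every connected covering.

For k-graphs, all these functors are required to preserve degree. This changes nothing, because any category $\Omega$ covering a k-graph is a k-graph with degree $d\circ p$. Indeed, a factorization $p(\lambda)=\alpha\beta$ lifts to exactly one factorization of $\lambda$: lift $\beta$ with source $s(\lambda)$, and then lift $\alpha$ so that the two lifts compose. Morphisms of coverings then preserve degree automatically. So we work with small categories.

The *fundamental groupoid* of $\Lambda$ is a groupoid $\mathcal G(\Lambda)$ with vertex set $\Lambda^0$, together with a functor $i\colon\Lambda\to\mathcal G(\Lambda)$ fixing the vertices, such that every functor from $\Lambda$ to a groupoid factors uniquely through $i$. The functor $i$ need not be injective, even for k-graphs. The *fundamental group* at $x$ is $\pi(\Lambda,x)=x\mathcal G(\Lambda)x$. A functor $p$ induces a functor $p_*$ of fundamental groupoids with $p_*i=ip$.

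### Statement

Parts (a)–(e) below are Theorems 2.2, 2.5, 2.7, 2.8 and Corollary 2.4 of [PQR]. Together they form the "Main results" section of that paper.

**Theorem 1.** *Let $\Lambda$ be a connected small category, for example a connected k-graph. Let $x\in\Lambda^0$ and $G=\pi(\Lambda,x)$. Let $(\Omega,p)$ and $(\Sigma,q)$ be connected coverings of $\Lambda$, with vertices $v\in\Omega^0$ and $u\in\Sigma^0$ over $x$. Put*
$$H=p_*\pi(\Omega,v),\qquad K=q_*\pi(\Sigma,u),$$
*and let $N$ be the normalizer of $H$ in $G$.*

**(a)** *The groups $p_*\pi(\Omega,w)$, for $w$ over $x$, form a conjugacy class of subgroups of $G$. There is a morphism $(\Omega,p)\to(\Sigma,q)$ taking $v$ to $u$ if and only if $H\subseteq K$. The two coverings are isomorphic if and only if $H$ and $K$ are conjugate.*

**(b)** *The group $N$ acts on the right of $(\Omega,p)$, and $\operatorname{Aut}(\Omega,p)\cong N/H$.*

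**(c)** *A universal covering exists, and $(\Omega,p)$ is universal if and only if $H$ is trivial.*

**(d)** *Suppose $(\Omega,p)$ is universal, and let a subgroup $L\le G$ act as in (b). Then $\Omega/L\to\Lambda$ is a connected covering, and the image of $\pi(\Omega/L,vL)$ in $G$ is $L$. Every connected covering is isomorphic to one of these.*

**(e)** *The following are equivalent:*

1. *$H$ is normal in $G$;*
2. *$\operatorname{Aut}(\Omega,p)$ acts transitively on $p^{-1}(x)$;*
3. *the covering $\Omega/\operatorname{Aut}(\Omega,p)\to\Lambda$ induced by $p$ is an isomorphism;*
4. *$p$ is the quotient covering $\Omega\to\Omega/\operatorname{Aut}(\Omega,p)$ followed by an isomorphism.*

Since $x,v,u$ are arbitrary, this includes the "for some, hence every" clauses of [PQR]. There are no countability or finiteness assumptions.

### Previous proofs

For groupoids, the theorem is classical and amounts to the orbit–stabilizer correspondence [Hi, Br, Ma]. The work lies in passing from a category to its fundamental groupoid. The routes I know are the following.

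- **Pask, Quigg and Raeburn** [PQR] first establish an equivalence between coverings and groupoid actions. They then show that $p_*$ is a covering (their Theorem 3.7). That proof presents both fundamental groupoids by augmented graphs, cancellation relations and commuting squares, and matches the two congruences.
- **Gabriel and Zisman** [GZ, Appendix I] and **Quillen** [Qu, §1] work with nerves and geometric realizations, which reduces the problem to topological covering theory.
- **Bridson and Haefliger** [BH] treat small categories using edge paths and their homotopies. As noted in [PQR, §3], they assert that injectivity of $p_*$ on fundamental groups follows directly from the definition, which the authors of [PQR] did not find immediate.
- **Tanaka** [Ta, §2.2] gives the shortest account I know. He shows that $p_*$ is a covering by lifting zigzags. The necessary check that equivalent zigzags have equivalent lifts is left implicit. He then uses an equivalence of categories of coverings and quotes the classification for groupoids from [Ma].
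- **Cibils and MacQuarrie** [CM, §3] show that $p_*$ is a covering when $p$ is Galois, by comparing orbit categories. They state the general case without proof.

### What is new

The theorem is not new. The contribution is the proof of Lemma 2, which says that $p_*$ is a covering for every covering $p$. It uses no presentation of the fundamental groupoid, so there are no relations or homotopies to lift. It gives existence and uniqueness of lifts at the same time.

The deduction of Theorem 1 is the usual orbit–stabilizer argument, written out in full. It needs neither an equivalence of categories nor a general theory of quotients by free actions. Sections 2 and 3 use nothing beyond the definitions above.

Multiplication of bisections is a standard device going back to Ehresmann. Its use here is close in spirit to the wreath-product proofs of the Nielsen–Schreier and Kurosh theorems by Ribes and Steinberg [RS]. I have not seen it applied to coverings of categories.

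## 2. The lifting lemma

We use one consequence of the universal property:

> **(G)** $i(\Lambda)$ generates $\mathcal G(\Lambda)$ under products and inverses.

To see this, let $\mathcal S$ be the subgroupoid it generates. Then $i\colon\Lambda\to\mathcal S$ extends to a functor $\mathcal G(\Lambda)\to\mathcal S\subseteq\mathcal G(\Lambda)$, which is the identity by uniqueness. In particular, $\Lambda$ is connected exactly when any two vertices are joined by an arrow of $\mathcal G(\Lambda)$.

Given a surjective functor $p\colon\Omega\to\Lambda$, let $F_y$ be the set of vertices over $y\in\Lambda^0$. Call a set of arrows a *bisection from $F_y$ to $F_z$* if $s$ maps it bijectively onto $F_y$ and $r$ maps it bijectively onto $F_z$. The definition of a covering says exactly that each $p^{-1}(\alpha)$ is a bisection from $F_{s(\alpha)}$ to $F_{r(\alpha)}$.

**Lemma 2.** *If $p\colon\Omega\to\Lambda$ is a covering, then so is $p_*\colon\mathcal G(\Omega)\to\mathcal G(\Lambda)$.*

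*Proof.* The bisections in $\mathcal G(\Omega)$ between the sets $F_y$ form a groupoid $\mathcal B$, with identities $F_y$ and operations
$$BC=\{bc: b\in B,\ c\in C,\ s(b)=r(c)\},\qquad B^{-1}=\{b^{-1}:b\in B\}.$$
Since $i$ preserves sources and ranges, $T(\alpha)=i(p^{-1}(\alpha))$ belongs to $\mathcal B$. Clearly $F_y\subseteq T(y)$ and $T(\alpha)T(\beta)\subseteq T(\alpha\beta)$. An inclusion between bisections from the same set is an equality, so $T\colon\Lambda\to\mathcal B$ is a functor. It therefore extends to a functor $\overline T\colon\mathcal G(\Lambda)\to\mathcal B$.

The two statements
$$\overline T(a)\subseteq p_*^{-1}(a),\qquad\qquad c\in\overline T(p_*(c))$$
hold for $a\in i(\Lambda)$ and $c\in i(\Omega)$, and each is preserved by products and inverses. By (G), they hold for all $a\in\mathcal G(\Lambda)$ and $c\in\mathcal G(\Omega)$. Together they say that $p_*^{-1}(a)=\overline T(a)$. This is a bisection from $F_{s(a)}$ to $F_{r(a)}$, and in particular it is nonempty. ∎

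## 3. Proof of Theorem 1

Write $\mathcal G=\mathcal G(\Lambda)$. For the moment let $p\colon\Omega\to\Lambda$ be any covering. By Lemma 2, each $a\in\mathcal G$ has a unique lift to $\mathcal G(\Omega)$ with a given source $w\in F_{s(a)}$. Call the range of this lift $aw$. Lifts compose, so this is an action: $(ab)w=a(bw)$, and vertices act trivially. Every arrow $c$ of $\mathcal G(\Omega)$ is the lift of $p_*(c)$ with source $s(c)$. Hence, for any vertex $w$,
$$p_*\pi(\Omega,w)=\{a:aw=w\},\qquad \Omega\text{ is connected}\iff\Omega^0=\mathcal Gw. \tag{1}$$

Write $(\alpha,w)$ for the unique arrow of $\Omega$ over $\alpha$ with source $w$. Then
$$s(\alpha,w)=w,\qquad r(\alpha,w)=i(\alpha)w,\qquad (\beta,i(\alpha)w)(\alpha,w)=(\beta\alpha,w). \tag{2}$$

Now adopt the hypotheses of the theorem.

**Proof of (a).** By (1), $F_x=Gv$ and $p_*\pi(\Omega,gv)=gHg^{-1}$ for $g\in G$. This proves the first assertion.

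Suppose $H\subseteq K$. If $av=bv$, then $b^{-1}a\in H\subseteq K$, so $au=bu$. Thus
$$\phi(\alpha,av)=(\alpha,au) \tag{3}$$
is a well-defined map $\Omega\to\Sigma$. By (2), it is a morphism, and it takes $v$ to $u$.

Conversely, let $\phi$ be any morphism taking $v$ to $u$. Since $q_*\phi_*=p_*$, the functor $\phi_*$ carries lifts to lifts, so $\phi(av)=au$. Hence $H\subseteq K$, and $\phi$ is given by (3).

Applying this in both directions, we see that there is an isomorphism taking $v$ to $u$ exactly when $H=K$. Letting $u$ vary over $q^{-1}(x)$ gives the last assertion.

**Proof of (b).** By the proof of (a), an automorphism is determined by the image $nv$ of $v$, and $nv$ occurs as such an image exactly when $nHn^{-1}=H$. So the automorphisms are the maps
$$(\alpha,av)\longmapsto(\alpha,av)\cdot n:=(\alpha,anv),\qquad n\in N. \tag{4}$$
This is a right action of $N$, and $n$ acts trivially exactly when $nv=v$, that is, when $n\in H$. Sending $nH$ to the action of $n^{-1}$ gives the required isomorphism.

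**Coset coverings.** For $L\le G$, define a category $\Lambda_L$ as follows. Its vertices are the cosets $aL$ with $a\in\mathcal Gx$, and its arrows are the pairs $(\alpha,aL)$ with $s(\alpha)=r(a)$. Its operations are given by (2), where $i(\alpha)$ now acts by left multiplication.

Since $i(\alpha)$ is invertible and $\Lambda$ is connected, the projection $\Lambda_L\to\Lambda$ is a covering. Its action by lifting agrees with left multiplication on $i(\Lambda)$, hence on all of $\mathcal G$ by (G). So (1) shows that $\Lambda_L$ is connected, and that its fundamental group at the vertex $L$ has image $L$.

Suppose now that $H\le L\le N$. By (a), there is a morphism
$$\Omega\to\Lambda_L,\qquad(\alpha,av)\mapsto(\alpha,aL).$$
It is surjective, and by (4) its fibres are exactly the $L$-orbits. It is also a covering, because in both categories the arrows with a given source, or a given range, project bijectively onto the corresponding arrows of $\Lambda$. In particular, composable pairs lift, so the operations of $\Lambda_L$ are those computed on representatives of orbits. Thus
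$$\Omega/L\cong\Lambda_L\ \text{ as coverings of }\Lambda,\ \text{ with } vL\mapsto L. \tag{5}$$

**Proof of (c).** By (a), a connected covering with trivial $H$ maps to every connected covering, and $\Lambda_{\{x\}}$ is such a covering. Conversely, a universal covering maps to $\Lambda_{\{x\}}$. So its group $H$ lies in a conjugate of $\{x\}$ and is trivial.

**Proof of (d).** Here $H=\{x\}$ and $N=G$, so (5) holds for every $L\le G$. This gives the first assertion. By (a), $\Sigma\cong\Lambda_K\cong\Omega/K$, which gives the second.

**Proof of (e).** Condition 1 says that $N=G$. So does condition 2, because the orbit of $v$ is $Nv$, the fibre is $Gv$, and $N$ contains the stabilizer $H$. So does condition 3, because $\Omega/\operatorname{Aut}(\Omega,p)\cong\Lambda_N$ has $[G:N]$ arrows over each arrow of $\Lambda$. Finally, the quotient map is surjective, so the isomorphism in condition 4 can only be the map in condition 3. ∎

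**Remark.** For any covering, connected or not, Lemma 2 says that $c\mapsto(p_*(c),s(c))$ is a bijection from $\mathcal G(\Omega)$ onto the transformation groupoid $\{(a,w):w\in F_{s(a)}\}$. It is a functor because $r(c)=p_*(c)s(c)$. This is [PQR, Theorem 3.7]. In particular, $p_*$ is injective on fundamental groups.

## 4. The C\*-algebra of a covering

The proof of the main theorem is complete. We add its principal application, [PQR, Corollary 7.2], which extends a theorem of Deicke, Pask and Raeburn for graphs [DPR].

The proof in [PQR] rests on the gauge-invariant uniqueness theorem. We instead construct an inverse, again by taking all lifts at once. I claim no novelty for this method. Sums over lifts occur for finite coverings in [KPS]. Bédos, Kaliszewski and Quigg [BKQ] prove the case $X=G$ of Theorem 3 for finitely aligned left cancellative categories, and our first step follows them and [PQR].

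### Definitions

For arrows $\alpha,\beta$ of a k-graph $\Lambda$, put
$$\Lambda^{\min}(\alpha,\beta)=\{(\alpha',\beta'):\alpha\alpha'=\beta\beta',\ d(\alpha\alpha')=d(\alpha)\vee d(\beta)\}.$$
The k-graph is *finitely aligned* if all these sets are finite. This is the largest class whose C\*-algebras are considered in [PQR]. A set $E\subseteq y\Lambda$ is *exhaustive* if for each $\beta\in y\Lambda$ there is $\alpha\in E$ with $\Lambda^{\min}(\alpha,\beta)\neq\emptyset$.

Following [RSY], $A=C^*(\Lambda)$ is the universal C\*-algebra generated by partial isometries $s_\alpha$ satisfying:

- (CK1) the $s_y$, for $y\in\Lambda^0$, are mutually orthogonal projections;
- (CK2) $s_\alpha s_\beta=s_{\alpha\beta}$ whenever $s(\alpha)=r(\beta)$;
- (CK3) $s_\alpha^*s_\beta=\sum_{(\alpha',\beta')\in\Lambda^{\min}(\alpha,\beta)}s_{\alpha'}s_{\beta'}^*$;
- (CK4) $\prod_{\alpha\in E}(s_y-s_\alpha s_\alpha^*)=0$ for each finite exhaustive $E\subseteq y\Lambda$.

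When $r(\alpha)\ne r(\beta)$, (CK3) follows from (CK1) and (CK2). The relations show that the *monomials* $s_\alpha s_\beta^*$ with $s(\alpha)=s(\beta)$ span a dense subspace of $A$.

A *coaction* of a discrete group $G$ on $A$ is an injective nondegenerate homomorphism $\delta\colon A\to A\otimes C^*(G)$ with $(\delta\otimes\mathrm{id})\delta=(\mathrm{id}\otimes\delta_G)\delta$, where $\delta_G(g)=g\otimes g$. Its spectral subspaces $A_g=\{b:\delta(b)=b\otimes g\}$ are linearly independent.

For a nonempty left $G$-set $X$, let $e_{\zeta,\xi}$ be the matrix units on $\ell^2(X)$, and form the \*-algebra
$$D=\bigoplus_{g\in G,\ \xi\in X}A_g\otimes e_{g\xi,\xi}\ \subseteq\ A\otimes\mathcal K(\ell^2(X))\qquad\text{(algebraic direct sum)}.$$
Since $A_1\otimes e_{\xi,\xi}$ is a C\*-algebra, every C\*-seminorm on $D$ satisfies
$$\|b\otimes e_{g\xi,\xi}\|^2=\|b^*b\otimes e_{\xi,\xi}\|\le\|b\|^2\qquad(b\in A_g). \tag{6}$$
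So $D$ has a largest C\*-seminorm, which is a norm. Let $A\times_{\delta|}X$ be the completion. For $X=G/H$ this is the restricted crossed product of [PQR], where $b\otimes e_{g\xi,\xi}$ is written $(b,\xi)$.

Given a functor $\eta\colon\Lambda\to G$, the *skew product* $\Lambda\times_\eta X$ has arrows $(\alpha,\xi)$ from $(s(\alpha),\xi)$ to $(r(\alpha),\eta(\alpha)\xi)$, with product $(\beta,\eta(\alpha)\xi)(\alpha,\xi)=(\beta\alpha,\xi)$. Its projection to $\Lambda$ is a covering.

**Theorem 3.** *Let $\Lambda$ be a finitely aligned k-graph and $\eta\colon\Lambda\to G$ a functor to a group. There is a unique coaction $\delta$ with $\delta(s_\alpha)=s_\alpha\otimes\eta(\alpha)$. For every nonempty $G$-set $X$, the k-graph $\Lambda\times_\eta X$ is finitely aligned, and*
$$C^*(\Lambda\times_\eta X)\cong C^*(\Lambda)\times_{\delta|}X.$$

*Proof.* **The coaction.** The elements $s_\alpha\otimes\eta(\alpha)$ satisfy the relations. For (CK3), note that $\alpha\alpha'=\beta\beta'$ implies $\eta(\alpha)^{-1}\eta(\beta)=\eta(\alpha')\eta(\beta')^{-1}$. So they define a unique homomorphism $\delta$.

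The coaction identity holds on generators. The map $\delta$ is nondegenerate because finite sums of vertex projections form an approximate identity. It is injective because $(\mathrm{id}\otimes\varepsilon)\delta=\mathrm{id}$, where $\varepsilon$ is the trivial representation of $G$.

Let $\chi_g$ be the $g$-th Fourier coefficient functional on $C^*(G)$. The bounded map $(\mathrm{id}\otimes\chi_g)\delta$ fixes $A_g$ and kills the monomials with $\eta(\alpha)\eta(\beta)^{-1}\ne g$. Hence
$$A_g=\overline{\operatorname{span}}\{s_\alpha s_\beta^*: s(\alpha)=s(\beta),\ \eta(\alpha)\eta(\beta)^{-1}=g\}. \tag{7}$$

**Lifting the relations.** Let $p\colon\Omega=\Lambda\times_\eta X\to\Lambda$ be the projection. For $\lambda,\mu\in w\Omega$, it induces a bijection
$$\Omega^{\min}(\lambda,\mu)\to\Lambda^{\min}(p(\lambda),p(\mu)). \tag{8}$$
Indeed, given $(\alpha',\beta')$ on the right, take the unique lifts $\lambda',\mu'$ with ranges $s(\lambda),s(\mu)$. Then $\lambda\lambda'$ and $\mu\mu'$ have the same projection and the same range, so they are equal. Thus $\Omega$ is finitely aligned, and $E\subseteq w\Omega$ is exhaustive exactly when $p(E)$ is. Write $t_\lambda$ for the generators of $C^*(\Omega)$.

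**A surjection.** For $\lambda=(\alpha,\xi)$, put $e_\lambda=e_{\eta(\alpha)\xi,\xi}$. The partial isometries $s_{p(\lambda)}\otimes e_\lambda\in D$ satisfy (CK1) and (CK2). Moreover $e_\lambda e_\lambda^*=e_{r(\lambda)}$, and $e_\lambda^*e_\mu=e_{\lambda'}e_{\mu'}^*$ whenever $\lambda\lambda'=\mu\mu'$. So by (8), each relation (CK3) or (CK4) at a vertex $w$ is the corresponding relation at $p(w)$, tensored with a matrix unit. We obtain a homomorphism
$$\theta\colon C^*(\Omega)\to A\times_{\delta|}X,\qquad\theta(t_\lambda)=s_{p(\lambda)}\otimes e_\lambda.$$
Its range contains every $s_\alpha s_\beta^*\otimes e_{\eta(\alpha)\xi,\eta(\beta)\xi}$, so $\theta$ is surjective by (6) and (7).

**A left inverse.** Represent $C^*(\Omega)$ faithfully on a Hilbert space, and put
$$S_\alpha=\sum_{\lambda\in p^{-1}(\alpha)}t_\lambda,\qquad Q_\xi=\sum_{y\in\Lambda^0}t_{(y,\xi)}.$$
Because $p^{-1}(\alpha)$ is a bisection, the terms of $S_\alpha$ have mutually orthogonal initial projections and mutually orthogonal final projections. So the sum converges \*-strongly to a partial isometry. The $Q_\xi$ are mutually orthogonal projections, and
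$$S_\alpha Q_\xi=t_{(\alpha,\xi)}=Q_{\eta(\alpha)\xi}S_\alpha. \tag{9}$$

The $S_\alpha$ satisfy (CK1). They satisfy (CK2) because factorizations lift uniquely. For $\alpha\in y\Lambda$ and $w\in F_y$, let $\alpha_w$ be the lift of $\alpha$ with range $w$. For $\alpha,\beta\in y\Lambda$ we have
$$S_\alpha^*S_\beta=\sum_{w\in F_y}t_{\alpha_w}^*t_{\beta_w}
=\sum_{(\alpha',\beta')\in\Lambda^{\min}(\alpha,\beta)}\ \sum_{\xi\in X}t_{(\alpha',\xi)}t_{(\beta',\xi)}^*
=\sum_{(\alpha',\beta')\in\Lambda^{\min}(\alpha,\beta)}S_{\alpha'}S_{\beta'}^*.$$
The middle equality uses (8) and the reindexing $w=(y,\eta(\alpha\alpha')\xi)$. For finite exhaustive $E\subseteq y\Lambda$ we have
$$\prod_{\alpha\in E}(S_y-S_\alpha S_\alpha^*)=\sum_{w\in F_y}\ \prod_{\alpha\in E}(t_w-t_{\alpha_w}t_{\alpha_w}^*)=0.$$
So there is a representation $\rho$ of $A$ with $\rho(s_\alpha)=S_\alpha$.

By (7) and (9), $\rho(b)Q_\xi=Q_{g\xi}\rho(b)$ for $b\in A_g$. Therefore $b\otimes e_{g\xi,\xi}\mapsto\rho(b)Q_\xi$ is a \*-representation of $D$, and it extends to a representation $\psi$ of $A\times_{\delta|}X$. By (9), $\psi\theta(t_\lambda)=t_\lambda$ for all $\lambda$, so $\theta$ is injective. ∎

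**Corollary 4** ([PQR, Corollary 7.2]). *Let $p\colon\Omega\to\Lambda$ be a connected covering of a finitely aligned k-graph, let $v\in\Omega^0$, and put $x=p(v)$. There is a coaction $\delta$ of $\pi(\Lambda,x)$ on $C^*(\Lambda)$ such that*
$$C^*(\Omega)\cong C^*(\Lambda)\times_{\delta|}\bigl(\pi(\Lambda,x)/p_*\pi(\Omega,v)\bigr).$$

*Proof.* Use the notation of Section 3. Choose $\tau_y\in y\mathcal Gx$ for each $y\in\Lambda^0$, and define a functor $\eta\colon\Lambda\to G$ by $\eta(\alpha)=\tau_{r(\alpha)}^{-1}\,i(\alpha)\,\tau_{s(\alpha)}$. By (1), the map $gH\mapsto\tau_ygv$ is a bijection $G/H\to F_y$. By (2), the map
$$(\alpha,gH)\mapsto(\alpha,\tau_{s(\alpha)}gv)$$
is then an isomorphism of coverings $\Lambda\times_\eta G/H\to\Omega$. Apply Theorem 3. ∎

The supplementary results in [PQR, §7], such as maximality and normality of $\delta$ and nuclearity of $C^*(\Lambda)$, are neither used nor reproved here.
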